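\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\L}{\mathcal{L}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}
\newcommand{\var}{\mathrm{var}}

\begin{document}

\title[A H\"ormander Theorem for Reflected SDE's]{A H\"ormander Theorem for Reflected Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the normally reflected equation $dX_t=\sum_iV_i(X_t)\circ dW^i_t+V_0(X_t)dt+dL_t$ in a bounded Lions--Sznitman domain when the noise is degenerate. Suppose that the $V_i$'s, $i\ge1$, satisfy H\"ormander's condition and that the boundary is piecewise smooth or semianalytic. We prove that $X_t$ has a density and that its distribution is a Lipschitz function of the starting point in the variation norm, up to the boundary. Corners and characteristic points are both allowed. For smooth boundaries and $V_0=0$, the Lipschitz constant is $O(t^{-k/2})$, where $k$ is the length of the brackets needed. This rate is optimal and is the same as in the whole space. As a consequence, the Wong--Zakai approximations of $X_t$ converge in total variation.

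We also show that controllability of the projected ordinary differential equation implies exponential mixing. This gives mixing under H\"ormander's condition in every bounded Lions--Sznitman domain. It applies even when all brackets vanish: in a generic ellipsoid, of any dimension, a single Brownian motion acting in a fixed direction is enough.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}

Take a planar Brownian motion together with its L\'evy area, that is, the diffusion in $\R^3$ driven by
$$V_1=\partial_1-\tfrac12x_2\partial_3\quad\text{and}\quad V_2=\partial_2+\tfrac12x_1\partial_3.$$
Because $[V_1,V_2]=\partial_3$, H\"ormander's theorem \cite{Ho} gives it a smooth transition density. Now confine the process to the unit ball by normal reflection. At the two poles both vector fields are tangent to the sphere, and the noise has no component in the direction of reflection. Such points are called \emph{characteristic}. They cannot be removed by deforming the ball, since a sphere carries no continuous field of tangent lines. They are also a real obstacle to regularity: for these same vector fields, D. Jerison \cite{Je} found smooth domains in which solutions of the Dirichlet problem are no better than H\"older continuous at a characteristic point.

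The purpose of this paper is to show that, with normal reflection, neither characteristic points nor corners destroy Lipschitz regularity. Under a bracket condition and a mild condition on the boundary, we prove in Theorem \ref{main} that the transition probabilities have densities and satisfy
\begin{equation}\label{goal}
\|P_t(x,\cdot)-P_t(y,\cdot)\|_\var\le C(t\wedge1)^{-\kappa/2}|x-y|\quad\text{for all }x,y\in\bar\O.
\end{equation}
In the example above we get $\kappa=2$, just as when there is no boundary.

Degenerate diffusions with boundary conditions were studied by means of the Malliavin calculus by J.-M. Bismut \cite{Bi}, by G. Ben Arous, S. Kusuoka and D. Stroock \cite{BKS}, and by P. Cattiaux \cite{Ca1,Ca2}. That work yields higher regularity than ours. However, to our knowledge its results on reflection require a smooth boundary to which the noise is transversal. For the non-smooth domains of P.-L. Lions and A.-S. Sznitman \cite{LS}, L.C. Evans and D. Stroock \cite{ES} proved that a reflected diffusion, degenerate or not, is the weak limit of solutions to a projected ordinary differential equation (ODE). Strong convergence was obtained in \cite{AS,Zh}, and a support theorem in \cite{RW}. These results say nothing about densities. We will strengthen the convergence in \cite{ES} to convergence in variation at each fixed time (Theorem \ref{tv}), and we will use the projected ODE to prove exponential mixing (Theorems \ref{mixing} and \ref{allmix}).

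Our proof of (\ref{goal}) never differentiates the reflection. Instead, two solutions are driven by the same noise until one of them is well inside the domain, and only then is the hypoellipticity used. What has to be shown is that this happens quickly, and to get the sharp rate one must measure ``well inside'' on a scale which varies from point to point. Several of the tools are borrowed. Lemma \ref{norris} is a variant of the lemma of Kusuoka--Stroock and J. Norris \cite{KS2,No}, and interior gradient estimates related to Lemma \ref{interior} can be found in \cite{AT}. The use of topologically stable controllability in Section \ref{mixsec} comes from \cite{AKSS,Sh}, where there is no boundary.

Our results have two limitations. We do not prove (\ref{goal}) in every Lions--Sznitman domain, although we do prove mixing in all of them. Also, we obtain the optimal $\kappa$ only for smooth boundaries and $V_0=0$.

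\subsection{Background for Reflected Diffusions}

Let $\O\subset\R^d$ be bounded, open and connected. For $x\in\partial\O$, let $\nu(x)$ be the set of unit vectors $\nu$ for which there is a $C<\infty$ such that $(x'-x)\cdot\nu+C|x'-x|^2\ge0$ for all $x'\in\bar\O$. We always assume that $\O$ is admissible in the sense of \cite{LS,ES}.

\begin{defn}\label{adm}
$\O$ is \emph{admissible} if the following hold.
\begin{enumerate}
\item Each $\nu(x)$ is non-empty, and one constant $C=C_0$ serves for all $x\in\partial\O$ and $\nu\in\nu(x)$.
\item There are $\phi\in C^2(\R^d)$ and $\alpha>0$ with $\nabla\phi(x)\cdot\nu\ge\alpha$ for all such $x$ and $\nu$.
\item There are $\lambda>0$, finitely many balls $B(x_i,R)$ covering $\partial\O$, and unit vectors $a_i$ such that $a_i\cdot\nu\ge\lambda$ whenever $x\in\partial\O\cap B(x_i,2R)$ and $\nu\in\nu(x)$.
\end{enumerate}
\end{defn}

Bounded domains which are either smooth or convex are admissible. Let $V_0,\dots,V_r\in C_b^\infty(\R^d;\R^d)$, regarded also as first order operators, and set $\L=\frac12\sum_{i=1}^rV_i^2+V_0$. By \cite{LS}, for each $x\in\bar\O$ the equation
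\begin{equation}\label{sde}
X_t=x+\sum_{i=1}^r\int_0^tV_i(X_s)\circ dW^i_s+\int_0^tV_0(X_s)\,ds+L_t
\end{equation}
has a unique strong solution $X=X^x$. Here $X$ is continuous and $\bar\O$-valued, $L$ is continuous with finite variation $|L|_t$, the measure $d|L|$ is carried by $\{t:X_t\in\partial\O\}$, and $dL_t/d|L|_t\in\nu(X_t)$. The solutions are strong Markov relative to the Brownian filtration, and $P_t(x,\cdot)$ denotes the distribution of $X^x_t$. We write $\|\mu\|_\var=\sup_{|f|\le1}\int f\,d\mu$.

For a path $Y$ on $[0,1]$, let $\|Y\|$ be its uniform norm and $[Y]$ its H\"older seminorm of order $\frac13$. The estimates in Section 3 of \cite{ES} are uniform in the starting point and pass to the limit. Thus
\begin{equation}\label{moments}
\sup_{x\in\bar\O}\E\bigl[|L|_1^p+[X]^p\bigr]<\infty\quad\text{for every }p<\infty.
\end{equation}

By a \emph{control} we mean a step function $u:[0,1]\to\R^r$. The associated reflected ODE, without drift, has a unique solution. By Section 2 of \cite{ES} it can be written as
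\begin{equation}\label{ode}
\dot x_t=\proj_{T(x_t)}\Bigl(\sum_{i=1}^ru^i_tV_i(x_t)\Bigr),
\end{equation}
where $T(x)=\R^d$ for $x\in\O$ and $T(x)=\{v:v\cdot\nu\ge0\text{ for all }\nu\in\nu(x)\}$ for $x\in\partial\O$. In particular, its reflection term satisfies $|\dot\ell_t|\le C|u_t|$.

Finally, we need two forms of H\"ormander's condition.
\begin{itemize}
\item[(H)] At every point of $\bar\O$, the vector fields $[V_{i_1},[\dots,[V_{i_{k-1}},V_{i_k}]\dots]]$ with $k\ge1$, $0\le i_1,\dots,i_{k-1}\le r$ and $1\le i_k\le r$ span $\R^d$.
\item[(SH)] The same is true without using $V_0$.
\end{itemize}
Constants $C,c\in(0,\infty)$ may change from line to line, but they never depend on the starting point.

\section{Dependence on the Data}

Given a control $u$ and $\epsilon\in[0,1]$, let $X^{x,u,\epsilon}$ be the solution on $[0,1]$ of
$$dX_t=\sum_{i=1}^rV_i(X_t)\bigl(u^i_t\,dt+\epsilon\circ dW^i_t\bigr)+\epsilon^2V_0(X_t)\,dt+dL_t,\quad X_0=x.$$
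For $\epsilon=0$ this is (\ref{ode}), while $X^{x,0,\epsilon}_1$ has distribution $P_{\epsilon^2}(x,\cdot)$. When $\epsilon>0$, the control amounts to a shift of $W$. Hence the Cameron--Martin formula and Schwarz's inequality give
\begin{equation}\label{cm}
P_{\epsilon^2}(x,\Gamma)\ge e^{-\|u\|^2/\epsilon^2}\,\P\bigl(X_1^{x,u,\epsilon}\in\Gamma\bigr)^2.
\end{equation}
The next estimate uses the exponential weight introduced in \cite{LS}.

\begin{lem}\label{stab}
For $p\ge1$ and $K<\infty$ there is a $C$ such that, whenever $\|u\|\vee\|u'\|\le K$,
$$\E\bigl[\|X^{x,u,\epsilon}-X^{x',u',\epsilon'}\|^p\bigr]\le C\eta^p,\quad\text{where }\eta=|x-x'|+\|u-u'\|+|\epsilon-\epsilon'|.$$
\end{lem}

\begin{proof}
Call the solutions $X$ and $X'$, put $\gamma=-2C_0/\alpha$, and set
$$D=e^{\gamma(\phi(X)+\phi(X'))}|X-X'|^2.$$
In It\^o's formula for $D$, the coefficient of $d|L|$ is a positive multiple of
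$$2(X-X')\cdot\nu+\gamma|X-X'|^2\,\nabla\phi(X)\cdot\nu.$$
This is non-positive by Parts 1 and 2 of Definition \ref{adm}, and the same holds for the coefficient of $d|L'|$. The coefficients of $dt$ and $dW$ are bounded by $C(D+\eta^2)$. Therefore, for $p\ge2$, Burkholder's inequality yields
$$\E\Bigl[\sup_{s\le t}D_s^p\Bigr]\le C\eta^{2p}+C\int_0^t\E[D_s^p]\,ds,$$
and Gronwall's inequality finishes the proof.
\end{proof}

\section{Leaving the Boundary}

A \emph{word} is a finite sequence $I=(i_1,\dots,i_k)$ of letters from $\{1,\dots,r\}$. We write $|I|=k$, $V_I=V_{i_1}\cdots V_{i_k}$ and $iI=(i,i_1,\dots,i_k)$. For the empty word, $V_\emptyset$ is the identity. The point of the following lemma is that it asks nothing of the drift terms except finite variation, so that they may include $L$.

\begin{lem}\label{norris}
Let $\{Y_I:|I|\le k\}$ be continuous adapted processes on $[0,1]$ such that
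$$dY_I=\sum_{i=1}^rY_{iI}\,dW^i+dA_I\quad\text{for }|I|<k.$$
Assume that the variations $|A_I|_1$ for $|I|<k$, and the quantities $\|Y_I\|+[Y_I]$ for $1\le|I|\le k$, have $L^2$-norm at most $K$. Then, with $C=C(K,k,r)$,
$$\P\Bigl(\|Y_\emptyset\|\le\epsilon^{10^k}\text{ and }\max_{|I|\le k}\|Y_I\|>\epsilon\Bigr)\le C\epsilon\quad\text{for }\epsilon\in(0,1].$$
\end{lem}

\begin{proof}
We may assume that $\epsilon<\frac1{32}$. Put $\epsilon_j=\epsilon^{10^{k-j}}$. On the event in question, consider a shortest word $J$ with $\|Y_J\|>\epsilon_{|J|}$. It has the form $J=iI$, and, with $\delta=\epsilon_{|J|}\le\epsilon$,
\begin{equation}\label{pair}
\|Y_I\|\le\delta^{10}\quad\text{and}\quad\|Y_{iI}\|>\delta.
\end{equation}
Thus it suffices to bound the probability of (\ref{pair}) by $C\delta$.

Let $\tilde Y$ be $Y_I$ truncated at $\pm\delta^{10}$. When (\ref{pair}) holds, It\^o's formula for $Y_I^2$ gives
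$$\int_0^1Y_{iI}^2\,dt\le\delta^{20}+2\Bigl|\int_0^1\tilde Y\,dY_I\Bigr|.$$
The right side has expectation at most $C\delta^{10}$. Hence, off an event of probability $C\delta$, it is at most $\delta^9$ and also $[Y_{iI}]\le\delta^{-1}$. But the latter bound and (\ref{pair}) imply that $|Y_{iI}|\ge\delta/2$ on an interval of length $\delta^6/8$. The left side is then at least $\delta^8/32>\delta^9$, which is impossible.
\end{proof}

\subsection{Boundaries of Finite Type}

\begin{defn}
A smooth function $\psi$ has \emph{finite type} at $x$ if $V_I\psi(x)\ne0$ for some word $I$. We say that $\partial\O$ has \emph{finite type} if, for each $x\in\partial\O$, some $\psi$ of finite type at $x$ vanishes on a neighborhood of $x$ in $\partial\O$.
\end{defn}

\begin{rk}\label{types}
A function $\psi$ has finite type at $x$ precisely when, for some word, the Taylor series at $0$ of
$$(t_1,\dots,t_k)\longmapsto\psi\bigl(e^{t_kV_{i_k}}\cdots e^{t_1V_{i_1}}x\bigr)$$
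is not zero. By concatenating words, one sees that a product of functions of finite type has finite type. So $\partial\O$ has finite type if it is locally contained in finitely many smooth hypersurfaces, each transversal to some element of the Lie algebra generated by $V_1,\dots,V_r$.

Under (SH), each $\partial_j$ is locally a combination of the $V_I$'s with smooth coefficients. Every function whose Taylor series at $x$ is not zero then has finite type there. Hence, \emph{under} (SH), \emph{all piecewise smooth boundaries and all semianalytic boundaries have finite type.}
\end{rk}

\begin{thm}\label{escape}
Assume that $\partial\O$ has finite type. Then, almost surely, $X_t\in\O$ for almost every $t$. Moreover, there is an $M\ge1$ such that the sets
$$D_\rho=\{x\in\O:\dist(x,\partial\O)\ge\rho^M\}$$
satisfy, with $\rho_0=1$,
\begin{equation}\label{esc}
\lim_{\theta\searrow0}\ \sup_{0<\rho\le\rho_0}\ \sup_{x\in\bar\O}\ \P\bigl(X^x_t\notin D_{\theta\rho}\text{ for all }t\le\rho^2\bigr)=0.
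\end{equation}
\end{thm}

\begin{proof}
By compactness, there are $k\ge1$, $c>0$ and a finite set $\Psi\subset C_b^\infty(\R^d)$ with the following property. Whenever $\dist(x,\partial\O)\le c$, some $\psi\in\Psi$ satisfies
\begin{equation}\label{cover}
\psi=0\text{ on }\partial\O\cap B(x,3c)\quad\text{and}\quad\max_{|I|\le k}|V_I\psi(x)|\ge c.
\end{equation}
For any smooth $\psi$,
\begin{equation}\label{ito}
d\bigl(V_I\psi(X)\bigr)=\sum_iV_{iI}\psi(X)\,dW^i+\L V_I\psi(X)\,dt+\nabla V_I\psi(X)\cdot dL.
\end{equation}
The quadratic variation of a continuous semimartingale does not charge its zero set. Hence, for almost every $t$, $V_I\psi(X_t)=0$ implies that $V_{iI}\psi(X_t)=0$ for all $i$. By induction, for almost every $t$, $\psi(X_t)=0$ implies that $V_I\psi(X_t)=0$ for all $I$. Together with (\ref{cover}), this proves the first assertion.

Now take $M=(k+1)10^k+1$. Since $[0,\theta^2\rho^2]\subset[0,\rho^2]$, it is enough to show that the probability of missing $D_\rho$ during $[0,\rho^2]$ tends to $0$ with $\rho$, uniformly in $x$. We may assume that $\dist(x,\partial\O)<\rho^M\le c$. Choose $\psi$ as in (\ref{cover}), and set
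$$Y_I(s)=\rho^{|I|}V_I\psi(X_{\rho^2s}).$$
By (\ref{ito}) and (\ref{moments}), Lemma \ref{norris} applies with the Brownian motion $\rho^{-1}W_{\rho^2s}$ and with a $K$ independent of $x$ and $\rho$.

Take $\epsilon=\rho^{k+1}$. For small $\rho$ we have $\max_I|Y_I(0)|\ge c\rho^k>\epsilon$. On the other hand, if $X$ misses $D_\rho$ and stays in $B(x,c)$ during $[0,\rho^2]$, then $\|Y_\emptyset\|\le C\rho^M\le\epsilon^{10^k}$. This event therefore has probability at most $C\epsilon$. By (\ref{moments}), the probability of leaving $B(x,c)$ also tends to $0$ uniformly.
\end{proof}

\subsection{The Natural Scale at a Smooth Boundary}\label{smoothsec}

In this subsection we assume that
\begin{equation}\label{smooth}
\begin{gathered}
\partial\O\text{ is smooth, }V_0=0,\text{ and the brackets of }V_1,\dots,V_r\\
\text{of length at most $k$ span $\R^d$ at every point of }\bar\O.
\end{gathered}
\end{equation}
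Write $\O=\{\psi>0\}$, where $\psi\in C_b^\infty(\R^d)$ and $|\nabla\psi|=1$ on $\partial\O$. Then $\sum_{|I|\le k}|V_I\psi|\ge c$ on $\bar\O$. We replace the sets in Theorem \ref{escape} by
\begin{equation}\label{deep}
D_\rho=\{x:\psi(x)\ge N_\rho(x)\},\quad\text{where}\quad N_\rho=\rho^k+\sum_{1\le|I|\le k}\rho^{|I|}|V_I\psi|.
\end{equation}
One should think of $N_\rho(x)$ as the amount by which the noise can change $\psi$ in time $\rho^2$. It is of order $\rho$ at a non-characteristic point, and it may be as small as $\rho^k$ at a characteristic one. Note that $N_{\theta\rho}\le\theta N_\rho$ for $\theta\le1$.

By (\ref{ito}), $\psi(X_t)=\psi(x)+S_t+|L|_t$, where
$$S_t=\sum_i\int_0^tV_i\psi(X_s)\,dW^i_s+\frac12\sum_i\int_0^tV_i^2\psi(X_s)\,ds.$$
This is a Skorohod equation on the half line, and so
\begin{equation}\label{sko}
|L|_t-|L|_s\le\sup_{s\le v\le t}|S_v-S_s|.
\end{equation}
Fix $p=2k+8$, and set
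$$a_j=\rho^j\max_{|I|=j}\Bigl\|\sup_{t\le\rho^2}|V_I\psi(X^x_t)|\Bigr\|_{L^p}\quad\text{and}\quad\Lambda=\Bigl\|\sup_{t\le\rho^2}|S_t|\Bigr\|_{L^p}.$$

\begin{lem}\label{scale}
There is a $\rho_0\in(0,1]$ such that
$$\Lambda+a_1+\dots+a_{k+2}\le CN_\rho(x)\quad\text{for all }x\in\bar\O\text{ and }\rho\le\rho_0.$$
\end{lem}

\begin{proof}
Write $N=N_\rho(x)$. Clearly $a_{k+1}+a_{k+2}\le C\rho^k\le CN$. For $1\le j\le k$, (\ref{ito}), (\ref{sko}) and Burkholder's inequality give
$$a_j\le N+C\bigl(a_{j+1}+a_{j+2}+\rho\Lambda\bigr).$$
By downward induction, $a_j\le C(N+\rho\Lambda)$ for $1\le j\le k+2$. Since $\Lambda\le C(a_1+a_2)$ and $\Lambda<\infty$, the term $\rho\Lambda$ can be absorbed when $\rho$ is small.
\end{proof}

\begin{thm}\label{escape2}
Under (\ref{smooth}), the sets in (\ref{deep}) satisfy (\ref{esc}) with the $\rho_0$ of Lemma \ref{scale}.
\end{thm}

\begin{proof}
With $N=N_\rho(x)$, set $Y_I(s)=N^{-1}\rho^{|I|}V_I\psi(X_{\rho^2s})$. We first check that Lemma \ref{norris} applies uniformly in $x$ and $\rho$. The bounds on $\|Y_I\|$ and $|A_I|_1$ follow from Lemma \ref{scale} and (\ref{sko}). Because $p>6$, Burkholder's inequality and Kolmogorov's criterion bound the seminorms $[\,\cdot\,]$ of the rescaled stochastic integrals, and hence that of $N^{-1}S_{\rho^2\cdot}$. By (\ref{sko}), the seminorm of $N^{-1}|L|_{\rho^2\cdot}$ is bounded as well. This gives the required bound on $[Y_I]$.

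Next, $\sum_{|I|\le k}\rho^{|I|}|V_I\psi(x)|$ dominates both $c\rho^k$ and $N-\rho^k$. Thus $\max_I|Y_I(0)|\ge c'$ for a fixed $c'>0$. If $X$ misses $D_{\theta\rho}$ during $[0,\rho^2]$, then
$$\|Y_\emptyset\|\le\theta\Bigl(1+\sum_{1\le|I|\le k}\|Y_I\|\Bigr).$$
Off an event of probability $C\theta^{1/2}$, the right side is at most $\theta^{1/2}$. Define $\epsilon$ by $\epsilon^{10^k}=\theta^{1/2}$. Once $\epsilon<c'$, Lemma \ref{norris} bounds the probability in (\ref{esc}) by $C\theta^{1/2}+C\epsilon$.
\end{proof}

\section{Regularity of the Transition Probabilities}

Throughout this section we assume (H). It continues to hold on an open set $U\supset\bar\O$. Choose a smooth $\chi$ which vanishes on $\bar\O$ and equals $1$ off a compact subset of $U$, and add $\chi\partial_1,\dots,\chi\partial_d$ to the list of noise fields. This does not affect (\ref{sde}), and it makes H\"ormander's condition hold uniformly on $\R^d$.

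Let $Z^x$ solve the resulting equation without reflection, let $Q_t$ be its semigroup, and put $\zeta^x=\inf\{t\ge0:Z^x_t\notin\O\}$. Then $X^x=Z^x$ up to time $\zeta^x$, and
\begin{equation}\label{exit}
\P(\zeta^x\le s)\le Ce^{-c\dist(x,\partial\O)^2/s}\quad\text{for }x\in\O\text{ and }s\le1.
\end{equation}

We use the following results of Kusuoka and Stroock \cite{KS2}. The Malliavin matrix of $Z^x_t$ is almost surely invertible, and $Q_t(x,\cdot)$ has a density. For bounded Borel $g$, the function $Q_tg$ is smooth and $\nabla Q_tg(x)=\E[g(Z_t^x)\Theta^x_t]$, where $\|\Theta_t^x\|_{L^2}\le Ct^{-m}$ for $t\le1$ and some $m\ge\frac12$. Hence
\begin{equation}\label{ks}
|\nabla Q_tg(x)|\le Ct^{-m}\bigl(Q_tg^2(x)\bigr)^{1/2}\quad\text{for }x\in\R^d\text{ and }t\in(0,1].
\end{equation}
By \cite{KS3}, differentiation along a bracket of $j$ noise fields costs only $t^{-j/2}$. So, under (\ref{smooth}), one may take $m=k/2$.

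\subsection{An Interior Estimate}

Let $f$ be Borel with $|f|\le1$. Set $w(t,x)=P_tf(x)$ for $x\in\bar\O$ and $w(t,x)=0$ for $x\notin\bar\O$. By the Markov property,
\begin{equation}\label{compare}
\bigl|w(t,y)-[Q_sw(t-s,\cdot)](y)\bigr|\le2\P(\zeta^y\le s)\quad\text{for }y\in\R^d\text{ and }s\le t.
\end{equation}

\begin{lem}\label{interior}
The function $w(t,\cdot)$ is $C^1$ in $\O$, and, for $x\in\O$ and $0<s\le t\wedge1$,
$$|\nabla w(t,x)|\le Cs^{-m}\Bigl(1+\sum_{n=0}^\infty2^{mn}\,\P(\zeta^x\le2^{-n}s)^{1/2}\Bigr).$$
\end{lem}

\begin{proof}
Put $s_n=2^{-n}s$ and $w_n=Q_{s_n}w(t-s_n,\cdot)$. By (\ref{compare}), $w_n\to w(t,\cdot)$ on $\O$. Furthermore, $w_n-w_{n+1}=Q_{s_{n+1}}g_n$, where
$$g_n=Q_{s_{n+1}}w(t-s_n,\cdot)-w(t-s_{n+1},\cdot).$$
Again by (\ref{compare}), $g_n^2(y)\le4\P(\zeta^y\le s_{n+1})$. The Markov property of $Z$ then gives $Q_{s_{n+1}}g_n^2(x)\le4\P(\zeta^x\le s_n)$. Now apply (\ref{ks}) to $w_0$ and to each difference $w_n-w_{n+1}$. By (\ref{exit}), the series of gradients converges locally uniformly in $\O$.
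\end{proof}

\subsection{Estimates up to the Boundary}

We can now prove our main result.

\begin{thm}\label{main}
Let $\O$ be a bounded admissible domain. Assume that {\rm(H)} holds and that $\partial\O$ has finite type.
\begin{enumerate}
\item For every $t>0$ and $x\in\bar\O$, the measure $P_t(x,\cdot)$ gives no mass to $\partial\O$ and has a density $p_t(x,y)$. This density is smooth in $(t,y)\in(0,\infty)\times\O$.
\item There are $C,\kappa<\infty$ such that, for all $t>0$ and $x,y\in\bar\O$,
$$\|P_t(x,\cdot)-P_t(y,\cdot)\|_\var\le C(t\wedge1)^{-\kappa/2}|x-y|.$$
\item Under (\ref{smooth}), one may take $\kappa=k$.
\end{enumerate}
In particular, {\rm(1)} and {\rm(2)} hold under {\rm(SH)}, with any drift, whenever $\partial\O$ is piecewise smooth or semianalytic.
\end{thm}

\begin{proof}
To prove (1), take $f=\mathbf 1_{\partial\O}$. By Theorem \ref{escape}, for each $y$ we have $w(s,y)=0$ for almost every $s$. By Fubini's theorem, for almost every $s$ the function $w(s,\cdot)$ vanishes almost everywhere. For such $s<t$ we have $Q_{t-s}w(s,\cdot)\equiv0$. Letting $s\nearrow t$ in (\ref{compare}), we get $P_t(x,\partial\O)=0$ for all $t>0$ and $x\in\O$. When $x\in\partial\O$, choose $s<t$ with $P_s(x,\partial\O)=0$ and use the Markov property.

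By It\^o's formula, $P_t(x,dy)\,dt$ is annihilated by $\partial_t-\L^*$ in $(0,\infty)\times\O$. Under (H) this operator is hypoelliptic \cite{Ho}, so the measure has a smooth density there. Since $t\mapsto P_t(x,\cdot)$ is weakly continuous, that density represents $P_t(x,\cdot)$ on $\O$ for every $t$.

We prove (2) and (3) together. For (2), use the sets $D_\rho$ of Theorem \ref{escape} and put $\kappa=2mM$. For (3), use the sets in (\ref{deep}) and put $\kappa=k$. In both cases we claim that, for $|f|\le1$ and $\rho\le\rho_0$,
\begin{equation}\label{twopoint}
|w(t,z)-w(t,z')|\le C\rho^{-\kappa}|z-z'|\quad\text{if }z\in D_\rho,\ z'\in\bar\O\text{ and }t\ge\rho^2.
\end{equation}
Since $|w|\le1$, it is enough to find a $c>0$ such that $B(z,c\rho^\kappa)\subset\O$ and $|\nabla w(t,\cdot)|\le C\rho^{-\kappa}$ on this ball.

In the first case take $c=\frac12$. Points of the ball are at distance at least $\rho^M/2$ from $\partial\O$, and so the bound follows from (\ref{exit}) and Lemma \ref{interior} with $s=\rho^{2M}$.

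In the second case, recall that $N_\rho\ge\rho^k$. Thus, if $c$ is small, every $z'\in B(z,c\rho^k)$ satisfies
$$\psi(z')\ge\tfrac12N_\rho(z)\ge\tfrac14N_\rho(z')>0.$$
The process started at $z'$ cannot reach $\partial\O$ before $|S|$ reaches $\psi(z')$. Hence Lemma \ref{scale}, applied at scale $\theta\rho$, gives
$$\P(\zeta^{z'}\le\theta^2\rho^2)\le C\Bigl(\frac{N_{\theta\rho}(z')}{N_\rho(z')}\Bigr)^p\le C\theta^p\quad\text{for }\theta\le1.$$
Apply Lemma \ref{interior} with $s=\rho^2$ and $m=k/2$. The series there is bounded by $C\sum_n2^{nk/2-np/4}$, which is finite because $p>2k$. This proves (\ref{twopoint}).

Because $P_t$ contracts the variation norm, we may assume that $t\le1$. Use Theorem \ref{escape} or \ref{escape2} to fix $\theta\le1$ so that the probabilities in (\ref{esc}) are at most $4^{-\kappa-1}$. For $n\ge1$ put $\rho_n=2^{-n}\rho_0\sqrt t$. Let $J_1,J_2,\dots$ be consecutive closed intervals, starting at $0$, with $|J_n|=\rho_n^2$. They all lie in $[0,t/3]$.

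Let $n_*$ be the first $n$ such that $X^x$ visits $D_{\theta\rho_n}$ during $J_n$, and let $\sigma$ be the first time of such a visit. By the Markov property, $\P(n_*>n)\le4^{-(\kappa+1)n}$. Hence $n_*<\infty$ almost surely, and
$$\E\bigl[(\theta\rho_{n_*})^{-2\kappa}\bigr]\le Ct^{-\kappa}.$$
Now $\sigma$ is a stopping time for the Brownian motion which drives both $X^x$ and $X^y$, and $t-\sigma\ge\rho_{n_*}^2$. By the strong Markov property and (\ref{twopoint}),
\begin{align*}
|w(t,x)-w(t,y)|&\le\E\bigl|w(t-\sigma,X^x_\sigma)-w(t-\sigma,X^y_\sigma)\bigr|\\
&\le C\,\E\bigl[(\theta\rho_{n_*})^{-\kappa}\|X^x-X^y\|\bigr].
\end{align*}
By Schwarz's inequality and Lemma \ref{stab}, this is at most $Ct^{-\kappa/2}|x-y|$. The final assertion of the theorem follows from Remark \ref{types}.
\end{proof}

\subsection{Convergence in Variation}

Let $W^N$ be the polygonal path which agrees with $W$ at the multiples of $2^{-N}$. Let $X^N$ solve the reflected ODE obtained by substituting $W^N$ for $W$ in (\ref{sde}). The main theorem of \cite{ES} implies that $X^N\to X$ in distribution on pathspace.

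\begin{thm}\label{tv}
Under the hypotheses of Theorem \ref{main}, the distribution $\mu^N_t$ of $X^N_t$ converges in variation to $\mu_t=P_t(x,\cdot)$ for every $t>0$ and $x\in\bar\O$.
\end{thm}

\begin{proof}
We first treat the unreflected scheme, by the stratification method of \cite{DLS}. Let $Z_\tau(y;h)$ be the solution at time $\tau\in(0,1]$ of the unreflected ODE driven by a polygonal path $h$. Let $Q^N_\tau(y,\cdot)$ be the distribution of $Z_\tau(y;W^N)$. We claim that
\begin{equation}\label{free}
\sup_{y\in\bar\O}\|Q^N_\tau(y,\cdot)-Q_\tau(y,\cdot)\|_\var\longrightarrow0.
\end{equation}
By (\ref{ks}) and compactness, it suffices to show that $Q_\tau^N(y_N,\cdot)\to Q_\tau(y,\cdot)$ in variation whenever $y_N\to y$.

Let $E_n$ be the finite dimensional space of $n$-dyadic polygonal paths on $[0,1]$. The Wong--Zakai theorem for flows \cite{Ku} gives convergence in probability in $C^1_{\rm loc}$ with respect to the starting point. Apply it on each $n$-dyadic interval, adjoining the slopes of $h\in E_n$ as constant coordinates, and then translate $h$ by $W^n$. It follows that the maps
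$$G_N(h)=Z_\tau(y_N;h+W^N-W^n),\qquad h\in E_n,$$
converge in probability in $C^1_{\rm loc}$ to a map $G$. These maps are independent of $W^n$, and $G(W^n)=Z^y_\tau$. Moreover, $DG(W^n)$ is the restriction to $E_n$ of the Malliavin derivative of $Z^y_\tau$. It therefore has rank $d$ off an event of probability $\delta_n$, where $\delta_n\to0$.

Near a point at which $DG$ has rank $d$, complete $G$ and $G_N$ to diffeomorphisms by adjoining the same linear coordinates. The change of variables formula shows that the images of an absolutely continuous measure carried by such a neighborhood converge in variation. Conditioning on $W-W^n$, we conclude that
$$\limsup_{N\to\infty}\|Q_\tau^N(y_N,\cdot)-Q_\tau(y,\cdot)\|_\var\le2\delta_n.$$
This proves (\ref{free}).

Now choose a dyadic $s<t$ with $\tau=t-s\le1$. By (\ref{ks}), the functions $Q_\tau f$ with $|f|\le1$ are uniformly Lipschitz. Since $\mu^N_s\to\mu_s$ weakly, this and (\ref{free}) give $\|\mu^N_sQ^N_\tau-\mu_sQ_\tau\|_\var\to0$.

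Let $F$ be the closed set of paths which meet $\partial\O$ during $[s,t]$. Off $F$, the reflected and unreflected evolutions from time $s$ agree. Thus
$$\limsup_{N\to\infty}\|\mu^N_t-\mu_t\|_\var\le2\limsup_{N\to\infty}\P(X^N\in F)+2\P(X\in F)\le4\P(X\in F).$$
As $s\nearrow t$, the right side decreases to $4P_t(x,\partial\O)$, which is $0$ by Theorem \ref{main}.
\end{proof}

\section{Mixing in Admissible Domains}\label{mixsec}

In this section $\O$ is any bounded admissible domain, and at first we impose no bracket condition. Write $\Phi(x,u)=X_1^{x,u,0}$ for the endpoint of the solution to (\ref{ode}), and $|\Gamma|$ for the Lebesgue measure of $\Gamma$.

\begin{thm}\label{mixing}
Suppose that there is a $z\in\bar\O$ with the following properties.
\begin{enumerate}
\item For each $x\in\bar\O$, there are controls $u$ with $\Phi(x,u)$ arbitrarily close to $z$.
\item There is a Lipschitz map $\xi\mapsto u_\xi$, from an open subset of $\R^d$ into a finite dimensional space of controls, for which the points $\Phi(z,u_\xi)$ fill a set of positive measure.
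\end{enumerate}
Then, whatever $V_0$ may be, (\ref{sde}) has a unique invariant probability measure $\pi$, and
$$\sup_{x\in\bar\O}\|P_t(x,\cdot)-\pi\|_\var\le Ce^{-ct}\quad\text{for }t\ge0.$$
Moreover, the absolutely continuous part of $\pi$ has a density which is positive almost everywhere on some ball.
\end{thm}

\begin{proof}
By Lemma \ref{stab}, $F(\xi)=\Phi(z,u_\xi)$ is locally Lipschitz. By the area formula, it has an invertible derivative at some $\xi_0$. Let $B$ be a small ball centered at $\xi_0$, and compare $F$ with its linearization on $\partial B$. Brouwer's degree then provides a $\delta>0$ and a ball $B'$ such that $G(B)\supset B'$ for every continuous $G$ with $\sup_{\bar B}|G-F|\le\delta$.

Take $G(\xi)=X_1^{x,u_\xi,\epsilon}$. Applied to difference quotients, Lemma \ref{stab} shows that $G$ has a continuous version which is bounded in $L^{2d}\bigl(\P;W^{1,2d}(B)\bigr)$, uniformly in $x$ and $\epsilon$. It also shows that $G\to F$ in $L^{2d}\bigl(\P;L^{2d}(B)\bigr)$ as $(x,\epsilon)\to(z,0)$. Since $W^{1,2d}(B)$ embeds compactly in $C(\bar B)$, it follows that $G\to F$ uniformly, in probability. Hence there are $K<\infty$, $\epsilon_0>0$ and a relatively open set $U\ni z$ such that
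$$\P\bigl(G(B)\supset B'\text{ and }\|\nabla G\|_{L^{2d}(B)}\le K\bigr)\ge\tfrac12\quad\text{for }x\in U\text{ and }\epsilon\le\epsilon_0.$$

The area formula holds for continuous maps in $W^{1,q}$ when $q>d$ (see \cite{MM}). So, on this event, every Borel set $\Gamma\subset B'$ satisfies
$$|\Gamma|\le\int_{G^{-1}(\Gamma)}|\det\nabla G|\,d\xi\le K^d\,|G^{-1}(\Gamma)|^{1/2}.$$
Therefore $\int_B\P\bigl(G(\xi)\in\Gamma\bigr)\,d\xi\ge c|\Gamma|^2$. By (\ref{cm}),
$$P_{\epsilon^2}(x,\Gamma)\ge c_\epsilon|\Gamma|^4\quad\text{for }x\in U\text{ and }0<\epsilon\le\epsilon_0.$$

Next, use (1), Lemma \ref{stab} and the compactness of $\bar\O$ to find an $\epsilon\in(0,\epsilon_0]$ and finitely many controls such that, for each $x\in\bar\O$, one of them satisfies $\P(X_1^{x,u,\epsilon}\in U)\ge\frac12$. By (\ref{cm}), $\inf_xP_{\epsilon^2}(x,U)>0$. Thus, with $T=2\epsilon^2$,
\begin{equation}\label{minor}
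P_T(x,\Gamma)\ge c|\Gamma|^4\quad\text{for all }x\in\bar\O\text{ and }\Gamma\subset B'.
\end{equation}
Any Borel set $A$, or else its complement, contains half of $B'$. Hence
$$P_T(x,A)-P_T(y,A)\le1-c\bigl(|B'|/2\bigr)^4\quad\text{for all }x,y\in\bar\O.$$
So $P_T$ is a strict contraction of the probability measures in the variation norm, which gives $\pi$ and the exponential rate. Integrating (\ref{minor}) with respect to $\pi$ proves the last assertion.
\end{proof}

\begin{thm}\label{allmix}
Under {\rm(SH)}, the conclusions of Theorem \ref{mixing} hold in every bounded admissible domain and for every drift.
\end{thm}

The difficulty is to steer a boundary point into $\O$. A commutator moves a point by much less than the length of the path which produces it, and the reflection accumulated along that path can swamp this gain. The remedy is to traverse the path back and forth many times. As in the method of alternating projections \cite{GPR}, the reflection then dies out geometrically.

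\begin{lem}\label{loops}
Under {\rm(SH)}, for each $x\in\partial\O$ there is a control $u$ with $\Phi(x,u)\in\O$.
\end{lem}

\begin{proof}
Let $a$ be the vector which Part 3 of Definition \ref{adm} attaches to a ball containing $x$. If $|v-a|\le\lambda$, then $v\in T(y)$ for all $y\in\bar\O$ near $x$, so the solutions of $\dot y=\proj_{T(y)}v$ are straight lines there. By Part 1, no point of $\partial\O$ is interior to $\bar\O$. Hence
\begin{equation}\label{cone}
B(y+sa,\lambda s)\subset\O\quad\text{for }y\in\bar\O\text{ near }x\text{ and small }s>0.
\end{equation}

Choose a linear combination $Y$ of brackets of $V_1,\dots,V_r$, of length at most $k$ say, with $Y(x)=a$. We use the usual commutator formulas (cf.\ Section 4 of \cite{Ho}). For small $\eta$, they provide a concatenation of flows of the fields $\pm V_i$, of total duration $O(\eta^{1/k})$, which in the absence of reflection maps $y$ to $y+\eta Y(y)+o(\eta)$, uniformly in $y$.

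Follow this concatenation by its reversal, and call the result a \emph{loop}. Its duration $\rho$ is $O(\eta^{1/k})$, and without reflection it returns every point to where it began. Run $n=\lceil\log^2\eta\rceil$ loops, with reflection, starting at $x$. After a change of time scale, this is a solution $x_s$ of (\ref{ode}). Since $n\rho\to0$ as $\eta\to0$, it stays near $x$. Let $b_j\le C\rho$ be the variation of the reflection term $\ell$ during the $j$th loop. With $K=4/\lambda$, we claim that, for small $\eta$,
\begin{equation}\label{tail}
b_j+b_{j+1}+\dots+b_n\le2K^2b_j\quad\text{for }1\le j\le n.
\end{equation}

If $b_j=0$, the motion is periodic from the $j$th loop on, and (\ref{tail}) is trivial. Otherwise, let $y_s$ be the unreflected path which begins the $j$th loop at the position of $x_s$ translated by $Kb_ja$. By Gronwall's inequality, during that loop
$$|y_s-x_s-Kb_ja|\le e^{C\rho}b_j+(e^{C\rho}-1)Kb_j\le3b_j.$$
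Thus (\ref{cone}) gives $B(y_s,b_j)\subset\O$. Because $y_s$ is periodic, this remains true during all later loops.

If $x_s\in\partial\O$ and $\nu\in\nu(x_s)$, apply Part 1 of Definition \ref{adm} to the point $y_s-b_j\nu\in\bar\O$. For small $\eta$ it gives
$$(x_s-y_s)\cdot\nu\le-\tfrac12b_j+2C_0|x_s-y_s|^2.$$
Since $|\dot\ell_s|\le C$, it follows that
$$\frac d{ds}|x_s-y_s|^2\le C|x_s-y_s|^2-b_j|\dot\ell_s|.$$
Integration yields $b_j(b_j+\dots+b_n)\le e^{Cn\rho}K^2b_j^2$, which proves (\ref{tail}).

By (\ref{tail}), the sums $b_j+\dots+b_n$ decrease by a factor $1-(2K^2)^{-1}$ at each step. Hence $b_n\le Ce^{-cn}=o(\eta)$. If $y$ is the position at the start of the last loop, then the position halfway through that loop is
$$y+\eta Y(y)+o(\eta)=y+\eta a+o(\eta).$$
By (\ref{cone}), this point lies in $\O$ when $\eta$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{allmix}]
Fix $z\in\O$. By Chow's theorem, any point of $\O$ can be steered to $z$ without leaving $\O$. Together with Lemma \ref{loops}, this gives (1) of Theorem \ref{mixing}. By Krener's theorem, there are $i_1,\dots,i_d$ such that
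$$\xi\longmapsto e^{\xi_dV_{i_d}}\cdots e^{\xi_1V_{i_1}}z$$
has rank $d$ at points arbitrarily close to $0$. This gives (2). Both theorems can be found in \cite{Ju}.
\end{proof}

\begin{rk}
We do not know whether (SH) implies the first two conclusions of Theorem \ref{main} in every admissible domain, or even in every convex one. Section 3 differentiates a defining function many times, and Lemma \ref{loops} gives no useful lower bound on the probability of a quick escape.
\end{rk}

\section{Observations and Examples}

The first three examples show that Theorem \ref{main} cannot be improved in certain directions. In all of them, the vector fields are to be cut off outside a neighborhood of $\bar\O$.

\begin{example}
The exponent $\kappa=k$ is optimal. In the unit disk, take $V_0=0$, $V_1=\partial_1$ and $V_2=x_1^{k-1}\partial_2$. Started near the origin on the axis $x_1=0$, the second coordinate moves by an amount of order $t^{k/2}$ in time $t$. So, if $K$ is large and $t$ is small, the distributions started at $(0,0)$ and $(0,Kt^{k/2})$ are at distance at least $1$ in variation.
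\end{example}

\begin{example}
Condition (H) alone is not enough. In $\O=(-1,1)\times(0,1)^2$, take
$$V_1=\partial_1\quad\text{and}\quad V_0=-(2+x_1)\partial_2+x_2\partial_3.$$
Then $[V_0,V_1]=\partial_2$ and $[V_0,\partial_2]=-\partial_3$, so (H) holds. However, a solution started on the face $x_2=0$ stays on it, and its third coordinate never changes. Thus there is no density, and starting points on this face with different third coordinates give mutually singular distributions.
\end{example}

\begin{example}
The density in Theorem \ref{main} may be unbounded, even when the boundary is smooth and (SH) holds. In particular, it need not satisfy a Gaussian upper bound. Let $\O$ be a bounded smooth domain which coincides with $\{x_2>0\}$ in $[-3,3]^2$, and take
$$V_1=\partial_1,\qquad V_2=x_1^2\partial_2,\qquad V_0=-\partial_2.$$
Then $p_1(0,\cdot)$ is unbounded near the origin.
\end{example}

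\begin{proof}
Put $M_t=\int_0^t(W^1_s)^2\,dW^2_s$. As long as $X$ remains in $(-3,3)^2$,
$$X^1_t=W^1_t\quad\text{and}\quad X^2_t=\sup_{s\le t}\bigl(M_t-M_{t-s}-s\bigr).$$
Let $\eta\le1$. Since the Brownian bridge is independent of $W^1_1$, the event
$$|W^1_{1-s}|\le\eta+s^{1/3}\quad\text{for all }s\in[0,1]$$
has probability at least $c\eta$. Given $W^1$, we can write $M_1-M_{1-s}=\beta(v(s))$ for a Brownian motion $\beta$, where $v(s)=\int_{1-s}^1(W^1_t)^4\,dt$. On the preceding event, $v(s)\le8(\eta^4+s^{7/3})\le16$.

With a fixed positive conditional probability, $|\beta(v)|\le\frac18v^{3/7}$ for all $v\le16$. In that case $|M_1-M_{1-s}|\le\frac12(\eta^{12/7}+s)$. Hence $X$ stays in $[-2,2]^2$ and $X^2_1\le\eta^{12/7}$. So $P_1(0,\cdot)$ gives mass at least $c\eta$ to the rectangle $[-\eta,\eta]\times[0,\eta^{12/7}]$, whose area is $2\eta^{19/7}$.
\end{proof}

Our last example shows that the boundary can take the place of the brackets altogether. The mechanism is related to the one which produces invariant densities for randomly switched flows in \cite{BH}.

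\begin{example}
Let $d\ge2$, and let $\O$ be a bounded smooth convex domain with positive principal curvatures. Write
$$\O=\{(y,s)\in D\times\R:-g(y)<s<f(y)\},$$
and consider
$$dX_t=e_d\,dW_t+dL_t,$$
where $W$ is one dimensional. Let $y_*$ be the point at which $f$ is largest, and let $H$ be the Hessian of $f$ there. Suppose that the eigenvalues of $H$ are distinct and that $\nabla g(y_*)$ is orthogonal to none of its eigenvectors. Then the conclusions of Theorem \ref{mixing} hold.

For instance, let $A$ be a diagonal matrix with distinct positive entries, and let $b$ be a vector with no zero coordinate. Then the hypotheses are satisfied by the ellipsoid
$$\{(y,s):y\cdot Ay+(s-b\cdot y)^2<1\}.$$
\end{example}

\begin{proof}
Take $z=(y_*,f(y_*))$. If $\dot x=\proj_{T(x)}e_d$, then convexity gives
$$\frac d{dt}|x-z|^2\le-2e_d\cdot(z-x).$$
Since $z$ is the only highest point of $\bar\O$, it follows that $x_t\to z$. This proves (1) of Theorem \ref{mixing}.

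By (\ref{ode}), a point which is pushed upward at unit speed crosses its vertical chord and then slides along the upper boundary. During the slide, $y$ follows the vector field $F=\nabla f/(1+|\nabla f|^2)$. When the point is pushed downward, the corresponding field on the lower boundary is $G=\nabla g/(1+|\nabla g|^2)$.

Start at $z$, and let $\xi_1,\dots,\xi_d$ be small and positive. For $j=1,\dots,d-1$, push down until the point has slid for time $\xi_j$, and then push up until it has slid for time $1$. Finally, push down for time $\xi_d$. By rescaling time, this is achieved by a control with $2d-1$ equal steps whose values depend smoothly on $\xi$. The endpoint is $\bigl(y(\xi),f(y(\xi))-\xi_d\bigr)$, where
$$y(\xi)=e^{F}e^{\xi_{d-1}G}\cdots e^{F}e^{\xi_1G}y_*.$$
Because $F(y_*)=0$ and $DF(y_*)=H$, the partial derivatives of $y(\xi)$ at $0$ are the vectors $e^{jH}G(y_*)$, $1\le j\le d-1$. By Vandermonde's determinant they are independent. The endpoints therefore fill a set with non-empty interior, which proves (2).

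For the ellipsoid, $\nabla g(y_*)=-2b$, and $H$ is a negative multiple of $A+bb^\top$. The vectors $(A+bb^\top)^jb$, $j\ge0$, span the same space as the vectors $A^jb$, namely $\R^{d-1}$. Since $H$ is symmetric, this is equivalent to our hypothesis.
\end{proof}

\end{document}
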